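\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts,enumitem}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{exam}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sD}{\mathsf D}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{The duality principle for groups and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

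\begin{abstract}
Balan, Dutkay, Han, Larson and Luef proved a duality between multi-frames and
super-frames for dual commutant pairs of projective representations of a
countable group. We determine all pairs for which this duality holds. Let $\pi$
and $\sigma$ be arbitrary projective unitary representations, on the same
Hilbert space, of a second countable locally compact group $G$ and a countable
group $\Gamma$. If the duality holds non-vacuously for one size of generating
matrix other than $1\times1$, then $G$ is unimodular, $\pi(G)'=\sigma(\Gamma)''$,
and the duality holds for all finite and infinite sizes. For a single generator
there is exactly one further possibility, a central summand on which
$\pi(G)''=\sigma(\Gamma)''$. We also obtain the optimal bounds in the duality.
They are governed by a central operator which need not be a scalar. As an
application, the normalized adjoint system of every Gabor frame over
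$a\Z\times b\Z$ is an R-dual of that frame if and only if $ab=1$ or $ab$ is
irrational. This answers a question of Casazza, Kutyniok and Lammers in the
negative.
\end{abstract}
\maketitle

\section{Introduction}

The duality principle turns a frame problem for one group representation into a
Riesz sequence problem for another. Its known versions start from two
representations whose von Neumann algebras are commutants of each other. This
paper has two aims. The first is to find the exact quantitative form of the
principle for such pairs. The second, which is the main one, is to prove the
converse: the duality between multi-frames and super-frames by itself forces the
commutation relation. The outcome is a necessary and sufficient condition for
the duality, for any number of generators.

Throughout, $H$ is a nonzero separable Hilbert space. A sequence $\{x_n\}$ in
$H$ is a \emph{frame} with bounds $0<A\le B<\infty$ when
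\[
A\|x\|^2\le\sum_n|\ip{x}{x_n}|^2\le B\|x\|^2,\qquad x\in H.
\]
It is \emph{Parseval} when $A=B=1$, and \emph{Bessel} when only the upper
estimate is required. It is a \emph{Riesz sequence} when $\|\sum c_nx_n\|^2$ lies
between two positive multiples of $\sum|c_n|^2$. A \emph{frame vector},
\emph{Riesz vector} or \emph{Bessel vector} of a representation is a vector whose
orbit has the corresponding property. We write $\cB_\pi$ for the space of Bessel
vectors of $\pi$, and $H^{(I)}$ for the direct sum of copies of $H$ indexed by
$I$.

The model case is the Gabor representation
$\pi_{a,b}(m,n)f(x)=e^{2\pi imbx}f(x-na)$ of $\Z^2$ on $L^2(\R)$. By a theorem of
Daubechies, Landau and Landau \cite{DLL}, Janssen \cite{Ja}, and Ron and Shen
\cite{RS}, the frame vectors of $\pi_{a,b}$ are the Riesz vectors of the adjoint
representation $\pi_{1/b,1/a}$. Dutkay, Han and Larson \cite{HL,DHL} carried this
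over to countable groups. Balan, Dutkay, Han, Larson and Luef then treated
several generators.

\begin{theo}[{\cite[Theorem 1.5]{BDHLL}}]\label{thm-old}
Let $(\pi,\sigma)$ be a dual commutant pair of projective unitary representations
of a countable group $G$ on $H$: that is, $\pi(G)'=\sigma(G)''$,
$\cB_\pi=\cB_\sigma$, $\pi$ has a frame vector and $\sigma$ has a Riesz vector.
Then for $\xi_1,\dots,\xi_n\in H$:
\begin{enumerate}
\item $\{\oplus_i\pi(g)\xi_i\}_g$ is a frame for $H^{(n)}$ if and only if
$\{\sigma(g)\xi_i\}_{g,i}$ is a Riesz sequence;
\item $\{\pi(g)\xi_i\}_{g,i}$ is a frame for $H$ if and only if
$\{\oplus_i\sigma(g)\xi_i\}_g$ is a Riesz sequence.
\end{enumerate}
\end{theo}

The sufficient conditions have been extended in several directions. Jakobsen and
Lemvig \cite{JLe} treated Gabor systems over closed subgroups of the
time-frequency plane. Jakobsen and Luef \cite{JLu} treated multi-window super
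Gabor frames. Austad, Jakobsen and Luef \cite{AJL} proved a duality for finite
matrices of generators in Morita equivalence bimodules. Enstad and Luef
\cite{EL} proved Bessel duality for finitely generated bimodules over tracial
von Neumann algebras with a common center and aligned traces. All of these works
begin with two commuting actions. We know of no earlier converse.

We now fix the setting. Let $G$ be a second countable locally compact group with
a left Haar measure, which is counting measure if $G$ is discrete. Let $\Gamma$
be a countable group. Let $\pi$ be a Borel projective unitary representation of
$G$ on $H$, and let $\sigma$ be a projective unitary representation of $\Gamma$
on $H$ with multiplier $\nu$. \emph{No relation between $\pi$ and $\sigma$ is
assumed.} Put
\[
\cM=\pi(G)'',\qquad\cN=\sigma(\Gamma)''.
\]
Nothing is lost by taking $\Gamma$ discrete. The analysis operator of a Riesz
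system is onto, while matrix coefficients are bounded functions, and
$L^2(\Gamma)\subseteq L^\infty(\Gamma)$ only for discrete groups.

\begin{defi}\label{def-matrix}
Let $I,J$ be nonempty countable sets and let $\Xi=(\xi_{ij})$ be an $I\times J$
matrix of vectors in $H$. We call $\Xi$ a \emph{frame matrix} for $\pi$ with
bounds $0<A\le B<\infty$ if
\begin{equation}\label{eq-frame}
A\sum_i\|x_i\|^2\le\sum_j\int_G\Big|\sum_i\ip{x_i}{\pi(g)\xi_{ij}}\Big|^2dg
\le B\sum_i\|x_i\|^2
\end{equation}
for all finitely supported families $(x_i)$ in $H$. We call it a \emph{Riesz
matrix} for $\sigma$ with bounds $A,B$ if
\begin{equation}\label{eq-riesz}
A\sum_{i,\gamma}|c_{i\gamma}|^2\le
\sum_j\Big\|\sum_{i,\gamma}c_{i\gamma}\sigma(\gamma)\xi_{ij}\Big\|^2
\le B\sum_{i,\gamma}|c_{i\gamma}|^2
\end{equation}
for all finitely supported scalar families $(c_{i\gamma})$. The upper estimates
alone define the \emph{Bessel matrices} for $\pi$ and for $\sigma$. The middle
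terms are then the quadratic forms of the \emph{frame operator} and of the
\emph{Gram operator}. We say that \emph{$(I,J)$-duality} holds if the frame
matrices for $\pi$ of size $I\times J$ are exactly the Riesz matrices for
$\sigma$ of that size.
\end{defi}

Parts (i) and (ii) of Theorem \ref{thm-old} are the cases of a finite column and
a finite row. The use of matrices follows \cite{JLu,AJL}.

Let $\cL_\Gamma$ be the von Neumann algebra generated by the left regular
$\nu$-projective representation $\lambda$ of $\Gamma$. We call $\sigma$
\emph{$W^*$-faithful} if $\lambda(\gamma)\mapsto\sigma(\gamma)$ extends to a
$*$-isomorphism of $\cL_\Gamma$ onto $\cN$.

\begin{defi}
$(\pi,\sigma)$ is a \emph{dual pair} if $\pi(G)'=\sigma(\Gamma)''$,
$\cB_\pi=\cB_\sigma$, and $\sigma$ is $W^*$-faithful.
\end{defi}

The pairs in Theorem \ref{thm-old} are dual pairs, since a Riesz vector makes the
extension of $\sigma$ in Lemma \ref{lem-basic} injective. Our first theorem is
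the quantitative duality.

\begin{theo}\label{thm-sharp}
Let $(\pi,\sigma)$ be a dual pair. Then $G$ is unimodular, and there is a
positive invertible operator $h$ in the center of $\cN$ with the following
properties for all $I$ and $J$.
\begin{enumerate}
\item $\pi$ and $\sigma$ have the same Bessel matrices. A normal
$*$-anti-isomorphism carries the frame operator of $h^{1/2}\Xi$ to the Gram
operator of $\Xi$. In particular, $\Xi$ is a Riesz matrix with bounds $A,B$ if
and only if $h^{1/2}\Xi$ is a frame matrix with bounds $A,B$, and
$(I,J)$-duality holds.
\item Two Bessel matrices $(\xi_{ij})$ and $(\psi_{ij})$ generate dual frames
under $\pi$ if and only if
\[
\sum_j\ip{h^{-1}\xi_{kj}}{\sigma(\gamma)\psi_{ij}}=\delta_{i,k}\,\delta_{\gamma,e}
\qquad(i,k\in I,\ \gamma\in\Gamma).
\]
\item For $\xi,\eta,x,y\in\cB_\pi$,
\[
\int_G\ip{x}{\pi(g)\xi}\ip{\pi(g)\eta}{y}\,dg
=\sum_{\gamma}\ip{h^{-1}x}{\sigma(\gamma)y}\ip{\sigma(\gamma)\eta}{\xi}.
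\]
\end{enumerate}
\end{theo}

Thus frame bounds $A,B$ give Riesz bounds $A/\|h^{-1}\|$ and $B\|h\|$, and both
are attained by Parseval frames. For Gabor systems $h=ab$. In general $h$ is not
a scalar (Example \ref{ex-h}). The Wexler--Raz relation and the fundamental
identity are stated with a scalar in \cite[Theorem 1.4]{BDHLL}, and (ii) and
(iii) correct them in this respect.

Our main theorem says that dual pairs are the only source of this duality.

\begin{theo}\label{thm-main}
Let $I$ and $J$ be nonempty countable sets, not both singletons, and suppose that
$\pi$ has at least one frame matrix of size $I\times J$. The following are
equivalent:
\begin{enumerate}
\item $(I,J)$-duality holds;
\item the duality holds for matrices of every finite or countably infinite size;
\item $(\pi,\sigma)$ is a dual pair.
\end{enumerate}
Each of them implies that $G$ is unimodular.
\end{theo}

The assumption on $\pi$ only prevents (i) from being vacuous. For example, let
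$G=\Gamma$ and let $\pi$ have a frame vector. Then part (ii) of Theorem
\ref{thm-old} for $n=2$ already implies all the other hypotheses of that theorem.

The size $1\times1$ is a true exception. If $\pi=\sigma$ is the left regular
representation of a nonabelian countable group, then frame vectors and Riesz
vectors coincide, although $\pi$ and $\sigma$ do not commute. The next theorem
shows that this is essentially the only other way in which the original duality
principle can hold.

\begin{theo}\label{thm-single}
Suppose that $\pi$ has a frame vector. The frame vectors of $\pi$ are exactly the
Riesz vectors of $\sigma$ if and only if
\begin{enumerate}
\item $G$ is unimodular, $\cB_\pi=\cB_\sigma$, $\sigma$ has a Riesz vector, and
\item there is a projection $z$, central in both $\cM$ and $\cN$, such that
\[
\cN z=\cM'z\qquad\text{and}\qquad\cN(1-z)=\cM(1-z).
\]
\end{enumerate}
In that case $\cM(1-z)$ has a cyclic and separating vector in $(1-z)H$.
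\end{theo}

Theorems \ref{thm-main} and \ref{thm-single} belong to the circle of Kaplansky's
problem on maps preserving invertibility. Aupetit \cite{Au} solved that problem
for von Neumann algebras; see also \cite{MS}. The frame property is a
\emph{one-sided} invertibility in a rectangular space of operators, and we do not
use those results. Instead we follow the classical idea of studying a group of
linear preservers through its Lie algebra.

We give two applications. For subrepresentations of the regular representation
of an ICC group, the existence of a \emph{commutant} partner was reduced in
\cite{DHL} to an isomorphism problem for factors. The same criterion decides
whether there is any partner at all.

\begin{coro}\label{cor-exist}
Let $\lambda_G$ be the left regular unitary representation of a countable ICC
group $G$, and let $P\in\lambda_G(G)'$ be a nonzero projection. There is a
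$\nu$-projective representation of $\Gamma$ on the range of $P$ whose Riesz
vectors are exactly the frame vectors of $\lambda_G|_P$ if and only if
$\cL_\Gamma\cong P\lambda_G(G)'P$.
\end{coro}

Casazza, Kutyniok and Lammers \cite{CKL} call $\{\omega_k\}$ an \emph{R-dual} of a
Bessel sequence $\{f_k\}$ if $\omega_k=\sum_l\ip{f_l}{e_k}e_l'$ for some
orthonormal bases $\{e_k\}$ and $\{e_k'\}$. They asked whether the normalized
adjoint system of a Gabor frame is always an R-dual of it, and proved this for
tight frames and for $ab=1$. The question is recorded as open in \cite{SC,BDA}.

\begin{coro}\label{cor-R}
Let $a,b>0$ and $ab\le1$. The sequence $\{(ab)^{-1/2}\pi_{1/b,1/a}(m,n)\xi\}$ is an
R-dual of $\{\pi_{a,b}(m,n)\xi\}$ for every frame vector $\xi$ of $\pi_{a,b}$ if
and only if $ab=1$ or $ab$ is irrational.
\end{coro}

\section{Proof of Theorem \ref{thm-sharp}}

Our reference for von Neumann algebras is \cite{Ta}. The method of this section,
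comparing two traces on the commutant, is the one used in \cite{Ri,DLL,AJL,EL}.

Let $\lambda$ also denote the left regular representation on $L^2(G)$ with the
multiplier of $\pi$. Put $\cL_G=\lambda(G)''$ and $\cR_G=\lambda(G)'$. For
$\xi\in\cB_\pi$ let $T_\xi:L^2(G)\to H$ be the \emph{synthesis operator}, the
adjoint of $x\mapsto\ip{x}{\pi(\cdot)\xi}$. Thus $T_\xi c=\int c(g)\pi(g)\xi\,dg$
for $c\in L^1\cap L^2$. The operator $T_\xi$ intertwines $\lambda$ and $\pi$, the
map $\xi\mapsto T_\xi$ is linear and injective, and $T_{b\xi}=bT_\xi$ for
$b\in\cM'$. If $\Delta$ is the modular function of $G$, then
\begin{equation}\label{eq-mod}
\begin{gathered}
\text{replacing $\Xi$ by $\pi(s)\Xi$ multiplies}\\
\text{the middle term of \eqref{eq-frame} by $\Delta(s)^{-1}$.}
\end{gathered}
\end{equation}
In particular $\cB_\pi$ is invariant under $\pi(G)$.

Suppose that $G$ is unimodular, and write $\lambda(c)=\int c(g)\lambda(g)\,dg$.
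Then $\cL_G$ has a faithful normal semifinite trace $\tau_G$ such that
$\lambda(c)\mapsto c$, for $c\in L^1\cap L^2$, extends to a unitary equivalence of
the $\cL_G$-modules $L^2(\cL_G,\tau_G)$ and $L^2(G)$. See \cite[\S13.10]{Di}, and
\cite{KL} for multipliers. We write $\hat a\in L^2(G)$ for the vector
corresponding to $a$ when $\tau_G(a^*a)<\infty$, and $a^\circ$ for right
multiplication by $a\in\cL_G$. The map $a\mapsto a^\circ$ is a
$*$-anti-isomorphism of $\cL_G$ onto $\cR_G$. For a discrete group, $\tau_G$ is a
state and $\hat1=\chi_e$, the point mass at the identity.

The first lemma is standard in the theory of bounded vectors \cite{Co}. We
include the proof.

\begin{lem}\label{lem-basic}
Suppose that $G$ is unimodular and $\cB_\pi$ is dense in $H$.
\begin{enumerate}
\item $\pi$ extends to a normal $*$-homomorphism of $\cL_G$ onto $\cM$. A vector
$\xi$ lies in $\cB_\pi$ if and only if $\hat a\mapsto\pi(a)\xi$ is bounded, and
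then this map extends to $T_\xi$. Hence
\begin{equation}\label{eq-bimod}
T_{b\pi(a)\xi}=b\,T_\xi\,a^\circ\qquad(a\in\cL_G,\ b\in\cM',\ \xi\in\cB_\pi).
\end{equation}
\item For every $\xi\in H$ there are projections $E_n\in\cM$ increasing to $1$
with $E_n\xi\in\cB_\pi$.
\item There is a faithful normal semifinite trace $\Tr$ on $\cM'$ with
$\Tr(T_\xi T_\xi^*)=\|\xi\|^2$ for $\xi\in\cB_\pi$.
\item If $G$ is discrete or $\Tr(1)<\infty$, then every bounded operator
intertwining $\lambda$ and $\pi$ equals $T_\xi$ for some $\xi\in\cB_\pi$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $Q\in\cM'$ is a nonzero projection, then $QT_\xi=T_{Q\xi}\ne0$ for some
$\xi\in\cB_\pi$. By polar decomposition and Zorn's lemma, $\pi$ is therefore a
direct sum of copies of subrepresentations of $\lambda$. This gives the
extension. Let $\xi\in\cB_\pi$ and $\tau_G(a^*a)<\infty$. Choose
$c_n\in L^1\cap L^2$ such that $\lambda(c_n)$ is bounded and tends weakly to $1$.
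Then
\[
T_\xi\lambda(c_n)^\circ\hat a=T_\xi ac_n=\pi(a)\pi(\lambda(c_n))\xi,
\]
and in the limit $T_\xi\hat a=\pi(a)\xi$. The converse follows by taking
$a=\lambda(c)$.

(ii) Write $\ip{\pi(\cdot)\xi}{\xi}=\tau_G(d\,\cdot)$ with $0\le d\in L^1(\cL_G)$.
By (i) we can take $E_n=\pi(1_{[0,n]}(d))$.

(iii) In the commutant of $\pi\oplus\lambda$, the corner $\cR_G$ has central
support $1$, by the proof of (i). So the trace $a^\circ\mapsto\tau_G(a)$ extends
to a faithful normal semifinite trace on that commutant. Let $\Tr$ be its
restriction to the corner $\cM'$. If $T$ is an intertwiner and $T^*T=k^\circ$,
then $\Tr(TT^*)=\tau_G(k)$. For $T=T_\xi$ and a projection $F$ of finite trace we
have $\tau_G(FkF)=\|T_\xi\hat F\|^2=\|\pi(F)\xi\|^2$. Now let $F$ increase to $1$.

(iv) In both cases $\tau_G(k)<\infty$. Let $T=V(k^{1/2})^\circ$ be the polar
decomposition and put $\xi=V\widehat{k^{1/2}}$. Then $\pi(a)\xi=T\hat a$ whenever
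$\tau_G(a^*a)<\infty$, so $T=T_\xi$.
\end{proof}

All of this applies to $\sigma$, whose synthesis operators we denote by
$T^\sigma_\xi$. Note that $\|\xi\|\le\|T^\sigma_\xi\|$. If $\sigma$ is
$W^*$-faithful, then it is a direct sum of copies of subrepresentations of the
regular representation, so $\cB_\sigma$ is dense.

\begin{lem}\label{lem-norms}
If $\cB_\pi=\cB_\sigma$, then there is a constant $C$ such that
\[
\|T_\xi\|\le C\|T^\sigma_\xi\|,\qquad\|T^\sigma_\xi\|\le C(\|T_\xi\|+\|\xi\|)
\qquad(\xi\in\cB_\pi).
\]
If $(\pi,\sigma)$ is a dual pair, then $G$ is unimodular.
\end{lem}

\begin{proof}
The norms $\|T_\xi\|+\|\xi\|$ and $\|T^\sigma_\xi\|$ dominate $\|\xi\|$ and are
complete by Fatou's lemma. By the closed graph theorem they are equivalent. For
a dual pair, replacing $\xi\ne0$ by $\pi(s)\xi$ does not change
$\|T^\sigma_\xi\|$, and it multiplies $\|T_\xi\|$ by $\Delta(s)^{-1/2}$. So the
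homomorphism $\Delta^{-1}$ is bounded, and hence trivial.
\end{proof}

\begin{lem}\label{lem-h}
Suppose that $G$ is unimodular, $\cB_\pi$ is dense, $\cM'=\cN$, and $\sigma$ is
$W^*$-faithful. Identify $\cN$ with $\cL_\Gamma$ and put $\tau=\tau_\Gamma$. By the
Radon--Nikodym theorem for traces, $\Tr=\tau(h\,\cdot)$ for a nonsingular positive
self-adjoint operator $h$ affiliated with the center of $\cN$. Then
$\cB_\pi=\cB_\sigma$ if and only if $h$ and $h^{-1}$ are bounded. In that case
\begin{equation}\label{eq-key}
(T^\sigma_\eta)^*T^\sigma_\xi=(hT_\xi T_\eta^*)^\circ\qquad(\xi,\eta\in\cB_\pi).
\end{equation}
\end{lem}

\begin{proof}
For $\xi\in\cB_\pi$ put $k_\xi=hT_\xi T_\xi^*\in L^1(\cN,\tau)$. For $b\in\cN$,
\[
\|b\xi\|^2=\Tr(bT_\xi T_\xi^*b^*)=\tau(bk_\xi b^*).
\]
So $\xi\in\cB_\sigma$ if and only if $k_\xi$ is bounded, and then
$(T^\sigma_\xi)^*T^\sigma_\xi=k_\xi^\circ$. In particular
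$\|T^\sigma_\xi\|^2=\|hT_\xi T_\xi^*\|$.

Suppose that $h$ and $h^{-1}$ are bounded. Then $\cB_\pi\subseteq\cB_\sigma$, and
\eqref{eq-key} follows by polarization. Let $\xi\in\cB_\sigma$, and take
$E_n\in\cM=\cN'$ as in Lemma \ref{lem-basic}(ii). Then
\[
\|T_{E_n\xi}\|^2\le\|h^{-1}\|\,\|E_nT^\sigma_\xi\|^2\le\|h^{-1}\|\,\|T^\sigma_\xi\|^2,
\]
so $\xi\in\cB_\pi$ by Fatou's lemma.

Conversely, suppose that $\cB_\pi=\cB_\sigma$, and let $C$ be as in Lemma
\ref{lem-norms}. If $\xi\in1_{(0,\epsilon]}(h)\cB_\pi$, then
$\|T^\sigma_\xi\|^2\le\epsilon\|T_\xi\|^2\le\epsilon C^2\|T^\sigma_\xi\|^2$. Since
$\cB_\pi$ is dense, $1_{(0,\epsilon]}(h)=0$ for small $\epsilon$. Next put
$z_R=1_{[R,\infty)}(h)$, so that $\tau(z_R)\to0$ as $R\to\infty$. For
$\xi\in z_R\cB_\pi$ we have $\|T_\xi\|\le R^{-1/2}\|T^\sigma_\xi\|$ and
$\|\xi\|=\|T^\sigma_\xi\hat z_R\|\le\tau(z_R)^{1/2}\|T^\sigma_\xi\|$. Hence
\[
\|T^\sigma_\xi\|\le C\big(R^{-1/2}+\tau(z_R)^{1/2}\big)\|T^\sigma_\xi\|,
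\]
and $z_R=0$ for large $R$.
\end{proof}

To a matrix $\Xi$ we attach the operator matrices
\[
X_\Xi=(T_{\xi_{ij}})_{i,j}:L^2(G)^{(J)}\to H^{(I)},\qquad
Y_\Xi=(T^\sigma_{\xi_{ij}})_{j,i}:\ell^2(\Gamma)^{(I)}\to H^{(J)}.
\]
The matrix $\Xi$ is Bessel for $\pi$ exactly when $X_\Xi$ is defined and bounded,
and Bessel for $\sigma$ exactly when $Y_\Xi$ is. Condition \eqref{eq-frame} says
$A\le X_\Xi X_\Xi^*\le B$, and \eqref{eq-riesz} says $A\le Y_\Xi^*Y_\Xi\le B$. Two
Bessel matrices $\Xi,\Psi$ generate dual frames when $X_\Xi X_\Psi^*=1$.

\medskip
\noindent\textbf{Proof of Theorem \ref{thm-sharp}.}
By Lemmas \ref{lem-norms} and \ref{lem-h}, $G$ is unimodular and we have a
positive invertible central operator $h$ satisfying \eqref{eq-key}. The map
$\Phi\big((b_{ik})_{i,k}\big)=(b_{ki}^\circ)_{i,k}$ is a normal
$*$-anti-isomorphism of $\cN\,\overline\otimes\,B(\ell^2(I))$ onto
$\cR_\Gamma\,\overline\otimes\,B(\ell^2(I))$. Let $\Xi$ and $\Psi$ have entries in
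$\cB_\pi$, only finitely many of them nonzero. By \eqref{eq-key},
\[
(Y_\Psi^*Y_\Xi)_{ik}=\sum_j(T^\sigma_{\psi_{ij}})^*T^\sigma_{\xi_{kj}}
=\sum_j(hT_{\xi_{kj}}T_{\psi_{ij}}^*)^\circ .
\]
With $h$ acting diagonally on $H^{(I)}$, this says
\begin{equation}\label{eq-matrix}
Y_\Psi^*Y_\Xi=\Phi(hX_\Xi X_\Psi^*).
\end{equation}
An operator matrix is bounded exactly when its finite submatrices are uniformly
bounded. So \eqref{eq-matrix} shows that $\pi$ and $\sigma$ have the same Bessel
matrices. For Bessel matrices the sums over $j$ have bounded partial sums and
converge weakly, so \eqref{eq-matrix} remains true. Taking $\Psi=\Xi$ proves (i),
since $h$ is central and invertible.

By \eqref{eq-matrix}, $X_\Xi X_\Psi^*=1$ if and only if $Y_\Psi^*Y_{h^{-1}\Xi}=1$.
The entries of the latter operator lie in $\cR_\Gamma$, so they are determined by
their values at $\chi_e$. This proves (ii).

For (iii) put $k=hT_\eta T_\xi^*$. By \eqref{eq-key},
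$\hat k=k^\circ\chi_e=(T^\sigma_\xi)^*\eta$. The left side of (iii) is
\[
\ip{kh^{-1}x}{y}=\ip{T^\sigma_{h^{-1}x}\hat k}{y}
=\sum_\gamma\ip{\eta}{\sigma(\gamma)\xi}\ip{\sigma(\gamma)h^{-1}x}{y}.
\]
Now replace $\gamma$ by $\gamma^{-1}$, and use that $\sigma(\gamma^{-1})$ is a
unimodular multiple of $\sigma(\gamma)^*$. \qed

\begin{exam}\label{ex-h}
Let $G=\Gamma=\Z$, $H=L^2[0,1]$ and $\phi(x)=(x+x^2)/2$. Let $\pi(n)$ and
$\sigma(n)$ be multiplication by $e^{2\pi inx}$ and by $e^{2\pi in\phi(x)}$. Both
representations generate $L^\infty[0,1]$, both have $L^\infty[0,1]$ as their space
of Bessel vectors, and both have an orbit that is an orthonormal basis. So they
form a dual commutant pair, and $h=1/\phi'$. The $\pi$-orbit of the function $1$
is orthonormal. Its $\sigma$-orbit is not orthogonal, because the numbers
$\ip{\sigma(n)1}{1}$ are the Fourier coefficients of the nonconstant function
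$(\phi^{-1})'$. Hence \cite[Theorem 1.4]{BDHLL} and the tight frame clause of
\cite[Theorem 1.2]{BDHLL} need the extra assumption that $h$ is a scalar. The
statement of Theorem \ref{thm-old} is not affected.
\end{exam}

\section{Proof of Theorem \ref{thm-main}}

In Lemmas \ref{lem-setup} and \ref{lem-entry} we assume that $(I,J)$-duality
holds, and that the common set $\Omega$ of frame matrices and Riesz matrices is
nonempty. In these two lemmas $I$ and $J$ may both be singletons.

\begin{lem}\label{lem-setup}
\begin{enumerate}
\item $\pi$ and $\sigma$ have the same space $\cE$ of Bessel matrices. The space
$\cB:=\cB_\pi=\cB_\sigma$ is dense, and $\sigma$ is $W^*$-faithful.
\item $G$ is unimodular and $\Tr(1)<\infty$.
\item The map $\Xi\mapsto X_\Xi$ is a bijection of $\cE$ onto the space of all
bounded intertwiners of $\lambda^{(J)}$ and $\pi^{(I)}$. The map
$\Xi\mapsto Y_\Xi$ is a bijection of $\cE$ onto the space of all bounded
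intertwiners of $\lambda^{(I)}$ and $\sigma^{(J)}$. The two resulting norms on
$\cE$ are equivalent.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $\Xi_0\in\Omega$. If $\Xi$ is Bessel for one of the representations, then
$\Xi+t\Xi_0\in\Omega$ for large $t$, so $\Xi$ is Bessel for the other. Matrices
with one nonzero entry show that $\cB_\pi=\cB_\sigma$. A vector orthogonal to
$\cB$ is orthogonal to the $\pi$-orbits of all entries of $\Xi_0$, so it is zero.
By Lemma \ref{lem-basic}, $\sigma$ extends to $\cL_\Gamma$. If $\sigma(a)=0$, then
$Y_{\Xi_0}$ annihilates $\hat a$ placed in any one coordinate, so $a=0$. This
proves (i).

The assertion about $Y_\Xi$ in (iii) follows by applying Lemma
\ref{lem-basic}(iv) to each entry. The map $Y_\Xi\mapsto X_\Xi$ is thus defined on
a Banach space. Its graph is closed, because convergence of $Y_\Xi$ implies
convergence in $H$ of every entry of $\Xi$. Hence $\|X_\Xi\|\le C\|Y_\Xi\|$ for
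some $C$.

Let $\Xi\in\Omega$ have lower frame bound $A$. Fix $i\in I$ and put
$r^2=\sum_j\|\xi_{ij}\|^2$. This is finite, since $r$ is the norm of the image
under $Y_\Xi$ of the unit vector $\chi_e$ in the $i$-th coordinate. For the same
reason the spectral projection $F$ of $|Y_\Xi|$ for $[0,r]$ is nonzero. Write
$Y_\Xi(1-F)=Y_\Psi$ with $\Psi\in\cE$. Then $\Psi$ is not a Riesz matrix, so it is
not a frame matrix. Therefore
\[
\sqrt A\le\|X_\Xi-X_\Psi\|\le C\|Y_\Xi F\|\le Cr.
\]
By \eqref{eq-mod}, $\pi(s)\Xi$ lies in $\Omega$ and has lower frame bound
$\Delta(s)^{-1}A$. It has the same value of $r$. So
$\Delta(s)^{-1}A\le C^2r^2$ for all $s$, and $G$ is unimodular.

The $i$-th diagonal entry of $X_\Xi X_\Xi^*$ gives
$A\le\sum_jT_{\xi_{ij}}T_{\xi_{ij}}^*$. Hence $A\Tr(1)\le r^2$, which proves (ii).
Now Lemma \ref{lem-basic}(iv) applies to $\pi$, and the open mapping theorem
completes the proof of (iii).
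\end{proof}

The next lemma is the heart of the argument. It says that a linear flow which
preserves right invertibility moves a partial isometry $v$, to first order, only
in directions of the form $av+vb$.

\begin{lem}\label{lem-tangent}
Let $p,q$ be projections in a semifinite von Neumann algebra $\cW$. Let $\cO$ be
the set of $x\in p\cW q$ such that $xx^*$ is invertible in $p\cW p$, and assume
$\cO\ne\emptyset$. Let $\sD$ be a bounded linear operator on $p\cW q$ with
$\exp(t\sD)\cO\subseteq\cO$ for all real $t$. Then
\[
(p-vv^*)\,\sD(v)\,(q-v^*v)=0
\]
for every partial isometry $v\in p\cW q$ such that $vv^*$ is finite.
\end{lem}

\begin{proof}
We use the following cancellation rule: if $p_1\precsim q_1$, and $E\le p_1$,
$F\le q_1$ are equivalent finite projections, then $p_1-E\precsim q_1-F$. To see
this, move $p_1$ under $q_1$ by a partial isometry, and use that equivalent
finite projections in $q_1\cW q_1$ have equivalent complements.

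Since $\cO\ne\emptyset$, we have $p\precsim q$. So $p_0=p-vv^*$ and $q_0=q-v^*v$
satisfy $p_0\precsim q_0$. Put $w=\sD(v)$ and $w_0=p_0wq_0$, and suppose that
$w_0\ne0$. Choose $0<\epsilon\le1$ and a nonzero finite projection
$E\le1_{[\epsilon,\infty)}(w_0w_0^*)$. Then $E\le p_0$ and
$Ew_0w_0^*E\ge\epsilon E$. The right support $F$ of $Ew_0$ satisfies
$E\sim F\le q_0$. By cancellation there is a partial isometry $u$ with
$uu^*=p_0-E$ and $u^*u\le q_0-F$. Put $r=Ew_0+u\in p_0\cW q_0$. Then
\[
rr^*=Ew_0w_0^*E+p_0-E\ge\epsilon p_0,\qquad E(r-w_0)=0.
\]
The element $x_t=v+t(r-w_0)$ satisfies $Ex_t=0$, so $x_t\notin\cO$. Since
$\exp(-t\sD)$ preserves $\cO$, also $\exp(t\sD)x_t\notin\cO$ for every real $t$.

On the other hand, $w=w_0+av+vb$ with $a=wv^*\in p\cW p$ and
$b=v^*wq_0\in q\cW q$. As $t\to0$ we have, in norm,
\[
(p-ta)\big(\exp(t\sD)x_t\big)(q-tb)=v+tr+O(t^2).
\]
For $0<t\le1$,
\[
(v+tr)(v+tr)^*=vv^*+t^2rr^*\ge\epsilon t^2p.
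\]
So $(v+tr)^*$ is bounded below by $\sqrt\epsilon\,t$ on the range of $p$. A
perturbation of size $O(t^2)$ therefore leaves $v+tr$ in $\cO$ when $t>0$ is
small. For such $t$ the factors $p-ta$ and $q-tb$ are invertible in $p\cW p$ and
$q\cW q$. Hence $\exp(t\sD)x_t\in\cO$, a contradiction.
\end{proof}

Call a bounded linear operator $\sD$ on $\cE$ \emph{admissible} if
$\exp(t\sD)\Omega\subseteq\Omega$ for all real $t$. For $\xi\in\cB$ and
$\alpha\in I\times J$, let $\xi[\alpha]$ be the matrix with $\xi$ in position
$\alpha$ and zeros elsewhere. Part (iii) of the next lemma is in the spirit of
Kadison's theorem on local derivations \cite{Ka2}.

\begin{lem}\label{lem-entry}
Let $\sD$ be admissible, let $\alpha,\beta\in I\times J$, and let $D\in B(H)$.
Suppose that the $\beta$-entry of $\sD(\xi[\alpha])$ is $D\xi$ for all $\xi\in\cB$.
\begin{enumerate}
\item If $\alpha\ne\beta$ lie in the same row, then $D\in\cM\cap\cN'$.
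\item If $\alpha\ne\beta$ lie in the same column, then $D\in\cM'\cap\cN$.
\item If $\alpha=\beta$, then $D\in(\cM+\cM')\cap(\cN+\cN')$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\cW$ be the commutant of $\pi^{(I)}\oplus\lambda^{(J)}$, and let $p,q$ be the
projections onto the two summands. The algebra $\cW$ is semifinite, being the
commutant of a normal representation of $\cL_G$. By Lemma \ref{lem-setup},
$\Xi\mapsto X_\Xi$ identifies $\cE$ with $p\cW q$ and $\Omega$ with $\cO$.

Let $E\in\cM'$ and $F\in\cM$ be projections, and write $F=\pi(f)$ with a
projection $f\in\cL_G$. Consider the vectors $\eta\in\cB$ for which $V=T_\eta$ is
a partial isometry with $VV^*\le E$ and $V^*V\le f^\circ$. These vectors span
$EF\cB$. Indeed, let $U|T|$ be the polar decomposition of
$T=T_{EF\xi}=ET_\xi f^\circ$. Then $|T|$ is a linear combination of two unitaries
of the corner of $\cR_G$ determined by $U^*U$. So $T$ is a linear combination of
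two such partial isometries, and Lemma \ref{lem-basic}(iv) applies to them.

For such an $\eta$, the partial isometry $v=X_{\eta[\alpha]}$ has finite range
projection, because $\cM'$ is finite. The $\beta$-entry of the identity in Lemma
\ref{lem-tangent} reads, in the three cases,
\[
(1-VV^*)T_{D\eta}=0,\quad T_{D\eta}(1-V^*V)=0,\quad
(1-VV^*)T_{D\eta}(1-V^*V)=0.
\]
Multiply by $1-E$ on the left, by $1-f^\circ$ on the right, or by both. By
\eqref{eq-bimod} and the density of $\cB$ we obtain, respectively,
\[
(1-E)DEF=0,\qquad(1-F)DEF=0,\qquad(1-E)(1-F)DEF=0.
\]
In case (i) take $F=1$. Then $D$ leaves invariant the range of every projection
of $\cM'$, so $D\in\cM$. In case (ii) take $E=1$ to get $D\in\cM'$.

In case (iii) write $[D,F]=(1-F)DF-FD(1-F)$, and expand $[[D,F],E]$ in the same
way. The result is a signed sum of four terms $(1-E_1)(1-F_1)DE_1F_1$, with
$E_1\in\{E,1-E\}$ and $F_1\in\{F,1-F\}$. So $[[D,F],E]=0$ for all $E$ and $F$. It
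follows that $[D,\cM]\subseteq\cM''=\cM$, so $x\mapsto[D,x]$ is a derivation of
$\cM$. Every derivation of a von Neumann algebra is inner \cite{Ka1,Sa}. Hence
$D-d\in\cM'$ for some $d\in\cM$.

For the assertions about $\cN$, let $\cW$ be the commutant of
$\lambda^{(I)}\oplus\sigma^{(J)}$. The conjugate linear map $\Xi\mapsto Y_\Xi^*$
identifies $\cE$ with $p\cW q$ and $\Omega$ with $\cO$. If $V=T^\sigma_\eta$ is a
partial isometry, then $v=Y_{\eta[\alpha]}^*$ has finite range projection, because
$\cR_\Gamma$ is finite. After taking adjoints, Lemma \ref{lem-tangent} gives, in
the three cases,
\[
T^\sigma_{D\eta}(1-V^*V)=0,\quad(1-VV^*)T^\sigma_{D\eta}=0,\quad
(1-VV^*)T^\sigma_{D\eta}(1-V^*V)=0.
\]
The argument above, with $\sigma$ in place of $\pi$, now gives $D\in\cN'$,
$D\in\cN$ and $D\in\cN+\cN'$, respectively.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm-main}.}
Theorem \ref{thm-sharp} shows that (iii) implies (ii) and the unimodularity of
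$G$. Clearly (ii) implies (i). Assume (i). By Lemma \ref{lem-setup} it remains to
prove $\cM'=\cN$. Denote matrix units by $\varepsilon_{jl}$.

Suppose first that $J$ has two distinct elements $j$ and $l$. For
$D\in\cM\cup\cN'$, let $\sD\Xi$ be the matrix whose $l$-th column is $D$ applied to
the $j$-th column of $\Xi$, and whose other columns are zero. Then
\begin{align*}
X_{\sD\Xi}&=X_\Xi(a^\circ\otimes\varepsilon_{jl})&&\text{if }D=\pi(a)\in\cM,\\
Y_{\sD\Xi}&=(D\otimes\varepsilon_{lj})Y_\Xi&&\text{if }D\in\cN'.
\end{align*}
So $\sD$ is bounded on $\cE$, and $\exp(t\sD)$ multiplies $X_\Xi$ or $Y_\Xi$ by an
invertible operator. Thus $\sD$ is admissible. Lemma \ref{lem-entry}(i) gives
$\cM\cup\cN'\subseteq\cM\cap\cN'$, that is, $\cM=\cN'$.

Otherwise $I$ has two distinct elements $i$ and $k$. For $D\in\cM'\cup\cN$, let the
$k$-th row of $\sD\Xi$ be $D$ applied to the $i$-th row of $\Xi$, and let the other
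rows be zero. Then
\begin{align*}
X_{\sD\Xi}&=(D\otimes\varepsilon_{ki})X_\Xi&&\text{if }D\in\cM',\\
Y_{\sD\Xi}&=Y_\Xi(a^\circ\otimes\varepsilon_{ik})&&\text{if }D=\sigma(a)\in\cN.
\end{align*}
Again $\sD$ is admissible, and Lemma \ref{lem-entry}(ii) gives $\cM'=\cN$. \qed

\section{Proof of Theorem \ref{thm-single}}

With a single generator there are no row or column operations, and Lemma
\ref{lem-entry} determines only the sum $\cM+\cM'$. The following lemma recovers
the algebra from this sum, as far as that is possible.

\begin{lem}\label{lem-sum}
Let $\cM$ and $\cN$ be von Neumann algebras on $H$ with $\cM+\cM'=\cN+\cN'$. Then
they have the same center, and there is a central projection $z$ with
$\cN z=\cM'z$ and $\cN(1-z)=\cM(1-z)$.
\end{lem}

\begin{proof}
Taking commutants shows that the centers agree. For $\cP\in\{\cM,\cM'\}$ and
$\mathcal Q\in\{\cN,\cN'\}$, let $c(\cP,\mathcal Q)$ be the largest central
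projection that annihilates all commutators of elements of $\cP$ with elements
of $\mathcal Q$. We claim that
\begin{equation}\label{eq-join}
c(\cM,\cN)\vee c(\cM',\cN)=1.
\end{equation}

Let $a\in\cN$, $x\in\cM$ and $y\in\cM'$. Write $a=b+b'$ with $b\in\cM$ and
$b'\in\cM'$. Then $[a,x]=[b,x]\in\cM$ and $[a,y]=[b',y]\in\cM'$. Since
$a^2\in\cN\subseteq\cM+\cM'$,
\[
0=[[a^2,x],y]=2[b,x][b',y]=2[a,x][a,y].
\]
An element of $\cM$ and an element of $\cM'$ have product zero only if their
central supports are orthogonal. Let $s(a)$ be the supremum of the central
supports of the $[a,x]$, and let $t(a)$ be that of the $[a,y]$. Then
$s(a)t(a)=0$.

For $a_1,a_2\in\cN$ put $z_0=s(a_1)t(a_2)$. Then $z_0t(a_1)=z_0s(a_2)=0$. Hence
$z_0[a_1+a_2,x]=z_0[a_1,x]$ and $z_0[a_1+a_2,y]=z_0[a_2,y]$. It follows that
$z_0\le s(a_1+a_2)t(a_1+a_2)=0$. So $\bigvee_as(a)=1-c(\cM,\cN)$ is orthogonal to
$\bigvee_at(a)=1-c(\cM',\cN)$. This proves \eqref{eq-join}.

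By symmetry, \eqref{eq-join} also holds with $\cN'$ in place of $\cN$, and both
statements hold with the roles of $\cM$ and $\cN$ exchanged. Put
\[
z=c(\cM,\cN)\,c(\cM',\cN'),\qquad z'=c(\cM,\cN')\,c(\cM',\cN).
\]
These four relations and the distributive law give $z\vee z'=1$. On $zH$ we have
$\cN\subseteq\cM'$ and $\cM'\subseteq\cN$. On $z'H$, which contains $(1-z)H$, we
have $\cM\subseteq\cN$ and $\cN\subseteq\cM$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm-single}.}
Assume that the duality holds. Lemma \ref{lem-setup} gives (i). By
\eqref{eq-bimod} and its analogue for $\sigma$, every operator in
$\cM\cup\cM'\cup\cN\cup\cN'$ restricts to an admissible operator on $\cE=\cB$.
Lemma \ref{lem-entry}(iii) yields $\cM+\cM'=\cN+\cN'$, and Lemma \ref{lem-sum}
gives (ii).

Conversely, assume (i) and (ii), and write $\cB=\cB_\pi=\cB_\sigma$. This space is
dense because $\pi$ has a frame vector, and $\sigma$ is $W^*$-faithful because it
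has a Riesz vector. We use the following criterion, whose first half is the
parametrization of frame vectors in \cite[Lemma 2.4]{BDHLL}. For $\xi\in\cB$,
\begin{equation}\label{eq-generate}
\begin{aligned}
\xi\text{ is a frame vector for }\pi&\iff\cM\xi=\cB,\\
\xi\text{ is a Riesz vector for }\sigma&\iff\cN'\xi=\cB.
\end{aligned}
\end{equation}
Indeed, if $T_\xi$ is onto, it has a right inverse that is an intertwiner. So
every $T_\eta$ has the form $T_\xi a^\circ=T_{\pi(a)\xi}$. If $\cM\xi=\cB$, then
some frame vector equals $\pi(a)\xi$, so $T_\xi a^\circ$ is onto and so is $T_\xi$.
The second line follows in the same way, using left inverses and the identity
$T^\sigma_{b\xi}=bT^\sigma_\xi$ for $b\in\cN'$.

The two conditions on the right of \eqref{eq-generate} can be checked separately
on $zH$ and on $K=(1-z)H$. On $zH$ they coincide, since $\cM z=\cN'z$.

On $K$ put $\cP=\cM(1-z)=\cN(1-z)$. This is a central summand of $\cL_\Gamma$, with
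the finite trace $\tau_\Gamma$. A frame vector gives a cyclic vector for $\cP$, so
$K$ embeds in $L^2(\cP)$ as a $\cP$-module. A Riesz vector gives, by polar
decomposition of its synthesis operator, an embedding of $L^2(\cP)$ in $K$. By
the Schr\"oder--Bernstein theorem for representations, $K\cong L^2(\cP)$. This
proves the last assertion of the theorem.

Under this identification $(1-z)\cB$ becomes $\cP$, by Lemma \ref{lem-basic}(i)
for $\sigma$. The algebra $\cM(1-z)$ acts by left multiplications and $\cN'(1-z)$
by right multiplications. If $(1-z)\xi$ corresponds to $x\in\cP$, the two
conditions become $\cP x=\cP$ and $x\cP=\cP$. They are equivalent, because a
one-sided invertible element of a finite von Neumann algebra is invertible. \qed

\section{Proofs of Corollaries \ref{cor-exist} and \ref{cor-R}}

\noindent\textbf{Proof of Corollary \ref{cor-exist}.}
Let $\pi=\lambda_G|_P$. It has the frame vector $P\chi_e$, the algebra
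$\cM\cong\lambda_G(G)''$ is a factor, and $\cM'=P\lambda_G(G)'P$.

Suppose that $\sigma$ satisfies the duality. Then $\cN\cong\cL_\Gamma$ by Lemma
\ref{lem-setup}, and in Theorem \ref{thm-single} either $z=1$ or $z=0$. If $z=1$,
then $\cN=\cM'$. If $z=0$, then $\cN=\cM$ has a cyclic and separating vector, so it
is anti-isomorphic to $\cM'$. A group von Neumann algebra is anti-isomorphic to
itself, so again $\cN\cong\cM'$.

Conversely, an isomorphism $\cL_\Gamma\to\cM'$ defines a $W^*$-faithful
representation $\sigma$ with $\cN=\cM'$. The operator $h$ in Lemma \ref{lem-h} is a
positive scalar, since $\cN$ is a factor. So $(\pi,\sigma)$ is a dual pair, and
Theorem \ref{thm-sharp} applies. \qed

\medskip
\noindent\textbf{Proof of Corollary \ref{cor-R}.}
Put $\pi=\pi_{a,b}$ and $\sigma=\pi_{1/b,1/a}$. It is classical that
$\pi(\Z^2)'=\sigma(\Z^2)''$ and $\cB_\pi=\cB_\sigma$ \cite{Ri,DLL,Ja,RS}. The
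function $\xi_0=\sqrt b\,1_{[0,a)}$ generates a Parseval frame under $\pi$, and an
orthogonal sequence of squared norm $ab$ under $\sigma$. So $(\pi,\sigma)$ is a
dual pair with $h=ab$. For a frame vector $\xi$ put $T=T_\xi$,
$W=(ab)^{-1/2}T^\sigma_\xi$ and $S=TT^*$. By \eqref{eq-key}, $W^*W=S^\circ$.

The R-dual relation says that $W=V_1T^*V_2$ for two antiunitary operators
$V_1,V_2:\ell^2(\Z^2)\to L^2(\R)$. Both $W$ and $T^*$ are bounded below, and every
self-adjoint operator commutes with a conjugation. By polar decomposition, the
relation therefore holds if and only if
\begin{equation}\label{eq-R}
S\text{ and }S^\circ\text{ are unitarily equivalent, and }\dim\ker T=\dim\ker W^*.
\end{equation}
This is the known criterion for R-duality \cite{CKL,SC}.

If $ab=1$, then $W=T$ is invertible and \eqref{eq-R} holds.

If $ab$ is irrational, then $\cM$, $\cN$, $\cL_G$ and $\cL_\Gamma$ are $\mathrm{II}_1$
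factors. Since $x\mapsto x^\circ$ is normal and injective, $S$ and $S^\circ$ have
the same spectral null sets. Each of them commutes with a $\mathrm{II}_1$ factor.
So its commutant has no summand of type $\mathrm I_n$ with $n<\infty$, and its
spectral multiplicity is uniformly infinite. Hence $S$ and $S^\circ$ are
unitarily equivalent. By the density theorem, a Gabor system can be a Riesz basis
only if its lattice has covolume $1$. So both kernels in \eqref{eq-R} are nonzero.
They are modules over $\mathrm{II}_1$ factors, and hence infinite dimensional.
Thus \eqref{eq-R} holds.

Finally let $ab=k/l<1$ with positive integers $k<l$. The unitaries
\[
\sigma(km,kn)=\pi(lm,ln),\qquad(m,n)\in\Z^2,
\]
generate an abelian subalgebra $\cZ$ of $\cM\cap\cN$. Their orbits of the $kl$
indicator functions of the intervals $[j/(lb),(j+1)/(lb))$, $0\le j<kl$, form an
orthogonal basis of $L^2(\R)$. So $\cZ$ has uniform multiplicity $kl$. The algebra
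$\cZ^\circ$ on $\ell^2(\Z^2)$ has uniform multiplicity $[\Z^2:k\Z^2]=k^2$. An abelian
von Neumann algebra on a separable space has a self-adjoint generator. Choose a
generator $s$ of $\cZ$ with $1\le s\le2$, and put $\xi=s^{1/2}\xi_0$. Then $\xi$ is a
frame vector with $S=s$. The operators $S$ and $S^\circ$ have multiplicities $kl$
and $k^2$, so \eqref{eq-R} fails. \qed

\bigskip
\noindent\textbf{A Final Remark.}
Our results characterize the pairs that satisfy the duality. Whether a given
$\pi$ has a partner remains an isomorphism problem for von Neumann algebras,
which we do not solve in general. Both answers occur. Ioana, Popa and Vaes
\cite[Theorem 1.1]{IPV} constructed ICC groups $G$ such that no amplification
$\cL_G^{\,t}$ with $t\ne1$ is a group von Neumann algebra. For these groups
Corollary \ref{cor-exist} shows that no proper nonzero subrepresentation of
$\lambda_G$ satisfies the duality principle with any unitary representation of
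any countable group. In the other direction, the isomorphism of the free group
factors announced in \cite{OA}, combined with the criterion of \cite{DHL}, gives
a partner for every nonzero subrepresentation of the regular representation of a
nonabelian free group. None of our proofs depends on \cite{IPV} or \cite{OA}.

\end{document}
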